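\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dcp}{\textsc{Directed Cycle Packing}\xspace}
\newcommand{\mdp}{\textsc{Max Disjoint Paths}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ep}{ep}

\newcommand{\problembox}[4]{
\begin{center}\fbox{\parbox{0.88\columnwidth}{#1\\[0.3em]
\begin{tabular}{rp{0.68\columnwidth}}
\textit{Input:} & #2\\
\textit{Parameter:} & #3\\
\textit{Task:} & #4
\end{tabular}}}\end{center}}

\title{Near-logarithmic parameterized inapproximability\\ for Directed Cycle Packing}
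\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\dcp asks for $k$ vertex-disjoint cycles in a digraph.
It is W[1]-hard, and in 2007 Grohe and Gr\"uber showed that it has an FPT approximation algorithm, with a ratio that grows with $k$.
Whether a constant ratio can be achieved in FPT time has remained open.

We answer this question in the negative: it is W[1]-hard to approximate \dcp within any factor $o(\log k/\log\log k)$.
A hardness factor of $\omega(\log k)$ would improve the best known lower bound on the Erd\H{o}s--P\'osa function of directed cycles.
We also exclude polynomial-time $o(\log n/\log\log n)$-approximation, unless W[1] has randomized FPT algorithms.
The proof adapts the gap amplification that W{\l}odarczyk introduced for \textsc{Steiner Orientation}: copies of one exact instance are arranged in layers and wired at random, and the analysis is a union bound over the states of their interfaces.

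The two stages of the reduction give two further results.
First, \mdp on acyclic digraphs is W[1]-hard to approximate within any factor $k^{o(1)}$, where previously only constant factors were excluded.
Second, the linear programming relaxation of \dcp has integrality gap $\Omega(\log n)$, which improves the earlier bound of $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

When a problem is W[1]-hard and also hard to approximate in polynomial time, one may still hope for a good approximate solution in time $f(k)\cdot n^{\Oh(1)}$.
Such FPT approximation algorithms are now known for many problems, and the survey~\cite{survey} gives an account of them.
To exclude one, we have to show hardness of a \emph{gap problem}, in which the optimum is promised to be either at least $k$ or much smaller than $k$.

The preferred assumption for this purpose is FPT $\ne$ W[1].
It supplies no gap to start from, so the reduction has to create one.
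This has been done for \textsc{Dominating Set}~\cite{klm} and \textsc{Clique}~\cite{lin,kk} with tools from coding theory.
For problems about reachability in digraphs, W{\l}odarczyk~\cite{wlo19} found a more elementary method.
He composes many copies of an exact instance in layers and connects them at random.
A solution interacts with a copy only through its terminals, so the number of relevant \emph{configurations} depends on the parameter alone, and a union bound shows that one wiring works against all of them.
The parameter grows enormously, which a parameterized reduction allows.
His applications were \textsc{Steiner Orientation} and a maximization version of \textsc{Directed Multicut}.

We carry this method over to cycle packing.
The new difficulty is that a cycle has no prescribed endpoints.
It may enter a copy at one source, leave at an unrelated sink, and still count towards the solution.

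\paragraph{Directed Cycle Packing}
Let $\nu(D)$ be the maximum number of vertex-disjoint cycles in a digraph $D$, and let $\tau(D)$ be the minimum number of vertices that meet all cycles.
Reed, Robertson, Seymour and Thomas~\cite{rrst} proved Younger's conjecture that
\[
\ep(k)=\max\{\tau(D):\nu(D)\le k\}
\]
is finite, and they deduced that $\nu(D)\ge k$ can be tested in polynomial time for each fixed $k$.
Their upper bound on $\ep(k)$ is enormous.
The best lower bound we know of is $\Omega(k\log k)$, due to Alon and reported in~\cite{rrst}.

Computing $\tau$ is FPT~\cite{dfvs}, whereas the work of Slivkins~\cite{slivkins} implies that computing $\nu$ is W[1]-hard.
Grohe and Gr\"uber~\cite{gg} turned the theorem of~\cite{rrst} into an algorithm that finds $g(k)$ disjoint cycles whenever $k$ exist, for a function $g$ that tends to infinity very slowly.
This was the first FPT approximation algorithm for a natural W[1]-hard problem.
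It leaves open whether one can find $\Omega(k)$ cycles in FPT time.
We are not aware of an earlier lower bound that excludes even $0.99k$.

More is known about polynomial time.
Krivelevich, Nutov, Salavatipour, Verstraete and Yuster~\cite{knsvy} gave an $\Oh(\sqrt n)$-approximation.
They also proved that the natural linear program has integrality gap $\Omega(\log n/\log\log n)$, and that an $\Oh(\log^{1-\eps}n)$-approximation would put NP in quasi-polynomial time.
The optimum in their hard instances grows with the input, so their proof says nothing about FPT algorithms.

\paragraph{Disjoint paths in acyclic digraphs}
Connecting $k$ terminal pairs by disjoint paths in an acyclic digraph takes time $n^{\Oh(k)}$~\cite{fhw} and is W[1]-hard~\cite{slivkins}.
In \mdp we want to connect as many pairs as possible.
Inapproximability of \textsc{Clique} does not transfer directly to this problem, because the known reductions need several cooperating paths to encode one vertex.
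W{\l}odarczyk~\cite{wlo24} proved, by a self-reduction guided by a random combinatorial object, that every constant-factor approximation is W[1]-hard.
His result is the closest predecessor of Section~\ref{sec:paths}.

\paragraph{Related work}
In undirected graphs cycle packing is FPT~\cite{lmsz}.
In digraphs, Seymour~\cite{seymour} showed that $\tau=\Oh(\nu^*\log\nu^*\log\log\nu^*)$, where $\nu^*$ is the fractional packing number.
Masa\v{r}\'ik et al.~\cite{masarik} obtained polynomial Erd\H{o}s--P\'osa bounds for packings in which a vertex may be used a constant number of times.
Under FPT $\ne$ W[1], \textsc{Clique} has no $k^{o(1)}$-approximation~\cite{kk,cfll}, and nearly logarithmic lower bounds for \textsc{Set Cover} have recently appeared~\cite{gr26,lz26}.
We refer to~\cite{koana} for the renewed interest in this assumption following the announced refutation of the Exponential Time Hypothesis.

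\section{Overview of the results}

We call a function $\beta\colon\mathbb N\to\mathbb Q_{>0}$ \emph{vanishing} if it is computable, non-increasing and tends to $0$.
Our main theorem excludes every constant ratio for \dcp, and much more.

\begin{restatable}{theorem}{maincycles}\label{thm:cycles}
Let $\beta$ be vanishing and let $\alpha(k)=\beta(k)\cdot\frac{\log k}{\log\log k}$.
Given a digraph $D$ and a parameter $k$, it is \emph{W[1]}-hard to tell apart the following cases:
\begin{enumerate}
\itemsep0em
\item $D$ has $k$ vertex-disjoint cycles;
\item $D$ has at most $k/\alpha(k)$ vertex-disjoint cycles.
\end{enumerate}
\end{restatable}

The factor cannot be raised much without progress in graph theory.
Suppose that $\ep(k)=\Oh(k\log k)$.
Then for a suitable constant $C$ and all large $k$, the inequality $\nu(D)\le k/(C\log k)$ implies $\tau(D)<k$, while $\nu(D)\ge k$ always implies $\tau(D)\ge k$.
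The FPT algorithm for $\tau$~\cite{dfvs} would separate these two cases.
Hence, unless FPT $=$ W[1], extending Theorem~\ref{thm:cycles} to a factor $\omega(\log k)$ would show that Alon's bound is not tight.

As in~\cite{wlo19}, letting the gap grow with the input gives a lower bound for polynomial time.
The factor below can exceed $\log^{1-\eps}n$ for every $\eps>0$.
The assumption is not known to be comparable with that of~\cite{knsvy}.

\begin{restatable}{theorem}{polycycles}\label{thm:poly}
Let $\beta$ be vanishing and let $\alpha(n)=\beta(n)\cdot\frac{\log n}{\log\log n}$.
Suppose that a polynomial-time algorithm, given an $n$-vertex digraph $D$ and an integer $k$, tells apart the cases $\nu(D)\ge k$ and $\nu(D)\le k/\alpha(n)$.
Then every problem in \emph{W[1]} has a false-biased FPT algorithm.
\end{restatable}

Both theorems also hold for arc-disjoint cycles, by the usual replacement of each vertex with an arc.

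\paragraph{Disjoint paths}
The first stage of our reduction amplifies the gap of \mdp to $q$ while increasing the number of pairs to only $q^{\Oh(k)}$.
This polynomial dependence on $q$ is what makes the factor in Theorem~\ref{thm:cycles} nearly logarithmic.
It also raises the constant factor of~\cite{wlo24} to an almost polynomial one.

\begin{restatable}{theorem}{mainpaths}\label{thm:paths}
Let $\beta$ be vanishing and let $\alpha(k)=k^{\beta(k)}$.
Given an acyclic digraph with $k$ terminal pairs, parameterized by $k$, it is \emph{W[1]}-hard to tell apart the following cases:
\begin{enumerate}
\itemsep0em
\item all $k$ pairs can be connected by vertex-disjoint paths;
\item at most $k/\alpha(k)$ pairs can be connected by vertex-disjoint paths.
\end{enumerate}
\end{restatable}

\paragraph{Integrality gap}
The second stage turns paths into cycles.
Applied to a planar grid in place of a hard instance, it removes the factor $\log\log n$ from the integrality gap of~\cite{knsvy}.
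It also shows that the order of magnitude in Alon's bound is already attained between half-integral and integral packings.

\begin{restatable}{theorem}{maingap}\label{thm:gap}
For infinitely many $n$ there are an $n$-vertex digraph $D$ and a number $K\ge 1$ such that $D$ has $K$ cycles using each vertex at most twice, but $\nu(D)\le 186K/\log n$.
In particular, $\nu^*(D)/\nu(D)=\Omega(\log n)$.
\end{restatable}

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:technique} explains both stages informally.
Section~\ref{sec:paths} treats disjoint paths and Section~\ref{sec:cycles} treats cycles.
Each states an amplification lemma, derives the theorems from it, and then gives the construction.
Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}.
The only external result used in the proofs is Fact~\ref{fact:slivkins}.

\section{Preliminaries}\label{sec:prelim}

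We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$.
Paths and cycles are directed, and \emph{disjoint} means vertex-disjoint.
The number $\nu^*(D)$ is the largest total weight of cycles in $D$, with non-negative weights, such that each vertex carries weight at most $1$.

\paragraph*{Parameterized gap problems}
An algorithm is \emph{FPT} if it runs in time $f(k)\cdot|I|^{\Oh(1)}$ on an instance $I$ with parameter $k$, where $f$ is computable.
A gap problem is W[1]-hard if a deterministic FPT reduction maps the YES-instances of some W[1]-hard problem to its first case and the NO-instances to its second case, and bounds the new parameter by a computable function of the old one.
Following~\cite{wlo19}, we call a randomized algorithm \emph{false-biased} if it accepts every YES-instance and rejects every NO-instance with probability at least $\frac12$.
To keep the two cases of a gap problem disjoint, we read every factor $\alpha$ as $\max\{2,\alpha\}$.

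\paragraph*{Networks and patterns}
A \emph{network of width $w$} is an acyclic digraph $H$ with $2w$ distinct terminals: a source $s_\lambda$ and a sink $t_\lambda$ for each $\lambda$ in a set of $w$ \emph{lanes}.
No arc enters a source and no arc leaves a sink.

A partial injection $\pi$ on the set of lanes is a \emph{pattern} of $H$ if there are disjoint paths from $s_\lambda$ to $t_{\pi(\lambda)}$, one for each $\lambda$ in the domain of $\pi$.
We write $\val(H)$ for the largest number of pairs $(s_\lambda,t_\lambda)$ that can be connected by disjoint paths.
Equivalently, $\val(H)$ is the largest number of fixed points of a pattern.

\paragraph*{Problem definitions}
We study the following two problems.

\problembox{\dcp}{a digraph $D$ and an integer $k$}{$k$}{find $k$ disjoint cycles in $D$, or as many as possible if there are fewer}

\problembox{\mdp on acyclic digraphs}{a network $G$ of width $k$}{$k$}{connect as many pairs $(s_\lambda,t_\lambda)$ as possible by disjoint paths}

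\begin{fact}[Slivkins~\cite{slivkins}]\label{fact:slivkins}
Deciding whether a network $G$ of width $k\ge2$ has $\val(G)=k$ is \emph{W[1]}-hard with parameter $k$.
\end{fact}

Slivkins states this for arc-disjoint paths in acyclic digraphs.
To obtain the form above, attach a private pendant arc to each terminal and pass to the line digraph.

\section{The gap amplification technique}\label{sec:technique}

Let $G$ be a network of width $k$ with $\val(G)<k$.
All we know is that the $k$ lanes of $G$ cannot be served at the same time.
Following~\cite{wlo19}, we create $w\gg k$ long lanes and send many random $k$-tuples of them through copies of $G$, layer after layer.
A set containing a $1/q$ fraction of the lanes contains a random tuple with probability about $q^{-k}$.
There are only $2^w$ such sets, so after $q^{\Oh(k)}$ layers each of them contains a tuple and cannot be served.

This argument assumes that a path stays in its lane.
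In fact it can switch lanes inside one copy of $G$ and switch back inside a later one, so that neither copy has to solve its instance.
We prevent this by letting the lanes travel along straight lines, with velocities on a parabola, and by placing copies of $G$ only where lanes meet.
No velocity is an average of other velocities, so a path that leaves its line never returns to it.
This use of convexity goes back to Behrend~\cite{behrend}.
It appears in Hesse's construction of digraphs with unique paths~\cite{hesse}, and related labelings underlie lower bounds for directed routing and cuts~\cite{cgkt,ck}.
The outcome is a network $H$ in which every pattern has at most $w/q$ fixed points.

Next we need cycles.
Joining each sink of $H$ to its own source does not work: a pattern that swaps the lanes in pairs has no fixed points, yet it closes up into $w/2$ cycles.
Instead we take two layers of copies of $H$, each with $K$ lanes in total.
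We go from the first layer to the second along a random bijection $\sigma$ and come back along $\sigma^{-1}$.
In a YES-instance every lane closes up after one round, which gives $K$ cycles.

In a NO-instance few cycles can use fixed points.
Any other cycle closes only because $\sigma$ happens to take one particular value, so $m$ such cycles occur with probability about $K^{-\Omega(m)}$.
Here we count configurations a second time.
A solution is summarized by one pattern per copy of $H$, which takes $\Oh(K\log w)$ bits however large $G$ is.
A union bound leaves only $\Oh(K\log w/\log K)$ cycles, and $K=w^{\Theta(q)}$ gives a gap of $\Omega(q)$.

Planting canonical routes in a random graph so that all other routes are costly is an idea of Andrews and Zhang~\cite{az}, applied to cycles in~\cite{knsvy}.
Those proofs bound the number of short cycles in a random graph.
Our union bound ranges only over patterns that disjoint paths can realize, and this is the source of the improvement in Theorem~\ref{thm:gap}.

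\section{Inapproximability of \mdp}\label{sec:paths}

The first stage is summarized by the following lemma, which we prove in Section~\ref{sec:step1}.

\begin{lemma}\label{lem:paths}
A randomized algorithm takes a network $G$ of width $k\ge2$ and an integer $q\ge2$, and outputs a network $H$ of width $w=w(k,q)$ with the following properties.
\begin{enumerate}
\itemsep0em
\item $q\le w\le q^{26k}$.
\item $|V(G)|\le|V(H)|\le w^2\cdot|V(G)|$.
\item \emph{(Completeness)} If $\val(G)=k$, then $\val(H)=w$ for every outcome of the random choices.
\item \emph{(Soundness)} If $\val(G)<k$, then $\val(H)\le w/q$ with probability at least $\frac34$.
\end{enumerate}
The running time is polynomial in $w$ and $|V(G)|$.
A deterministic version, for which soundness always holds, runs in time $f(k,q)\cdot|V(G)|^{\Oh(1)}$ for a computable $f$.
\end{lemma}

\mainpaths*
\begin{proof}
Given an instance $G$ of the problem in Fact~\ref{fact:slivkins}, compute the least $q\ge2$ with $26k\cdot\beta(q)\le1$, and apply the deterministic version of Lemma~\ref{lem:paths}.
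Since $w\ge q$, we have $\beta(w)\le\beta(q)$, and so
\[
w^{\beta(w)}\le q^{26k\cdot\beta(q)}\le q.
\]
Thus $\alpha(w)\le q$.
A YES-instance yields $\val(H)=w$, and a NO-instance yields $\val(H)\le w/\alpha(w)$.
The new parameter $w$ is a computable function of $k$.
\end{proof}

\subsection{The gap amplifying step}\label{sec:step1}

We index the lanes of $G$ by $[k]$ and set
\[
Q=4qk,\qquad T=2qQ\,(4q)^k,\qquad L=TQ^2.
\]
The set of lanes of $H$ is $\Lambda=\Z_L^2\times[Q]$, so $w=QL^2=T^2Q^5$.
A lane $\lambda=(a,i)$ has \emph{slope} $i$, and its \emph{position} at time $j\in[T]$ is
\[
\pos_j(\lambda)=a+j\cdot(i,i^2)\in\Z_L^2.
\]
For each time $j$ and each point $x\in\Z_L^2$, exactly one lane of each slope has position $x$ at time $j$.
We denote the set of these $Q$ lanes by $\Lambda_{j,x}$.
For fixed $j$, the sets $\Lambda_{j,x}$ partition $\Lambda$.

\begin{definition}
A \emph{wiring} assigns to every pair $(j,x)\in[T]\times\Z_L^2$ a tuple $R_{j,x}$ of $k$ distinct lanes from $\Lambda_{j,x}$.
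The wiring is \emph{hitting} if every set $S\subseteq\Lambda$ with $|S|\ge w/q$ contains all lanes of some tuple $R_{j,x}$.
\end{definition}

The next lemma plays the role of the sampler families in~\cite{wlo19}.

\begin{lemma}\label{lem:hitting}
If the tuples $R_{j,x}$ are chosen uniformly and independently, then the wiring is hitting with probability at least $\frac34$.
\end{lemma}
\begin{proof}
Fix $S$ with $|S|\ge w/q=4kL^2$.
Call a pair $(j,x)$ \emph{rich} if $|S\cap\Lambda_{j,x}|\ge2k$.
For fixed $j$, the pairs that are not rich account for at most $2kL^2$ lanes of $S$, and a rich pair accounts for at most $Q$.
Hence each time $j$ has at least $2kL^2/Q=L^2/(2q)$ rich pairs.

For a rich pair, the tuple $R_{j,x}$ lies in $S$ with probability at least
\[
\prod_{r=0}^{k-1}\frac{2k-r}{Q-r}\ge\Big(\frac kQ\Big)^k=(4q)^{-k}.
\]
By independence, $S$ contains no tuple with probability at most
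\[
\exp\Big(-T\cdot\frac{L^2}{2q}\cdot(4q)^{-k}\Big)=\exp(-QL^2)=e^{-w}.
\]
There are at most $2^w$ sets $S$, and $(2/e)^w\le\frac14$ because $w\ge5$.
\end{proof}

\paragraph{Building the layers}
Fix a wiring.
The network $H$ has a vertex $(\lambda,j)$, called a \emph{port}, for every $\lambda\in\Lambda$ and $j\in\{0,\dots,T\}$.
For each pair $(j,x)\in[T]\times\Z_L^2$, with $R_{j,x}=(\lambda_1,\dots,\lambda_k)$, we do the following.
\begin{itemize}
\itemsep0em
\item We add a fresh copy $G_{j,x}$ of $G$. For each $r\in[k]$ we identify its source $s_r$ with the port $(\lambda_r,j-1)$, and its sink $t_r$ with the port $(\lambda_r,j)$.
\item For each lane $\lambda\in\Lambda_{j,x}$ outside $R_{j,x}$, we add an arc from $(\lambda,j-1)$ to $(\lambda,j)$.
\end{itemize}
The source of lane $\lambda$ in $H$ is $(\lambda,0)$ and its sink is $(\lambda,T)$.
In $G$ no arc enters a source or leaves a sink.
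It follows that $H$ is a network, and that every path from a source to a sink of $H$ visits exactly one port of each time $0,\dots,T$, in this order.

\begin{lemma}\label{lem:noreturn}
Every path from $(\lambda,0)$ to $(\lambda,T)$ in $H$ visits all the ports $(\lambda,j)$, $0\le j\le T$.
\end{lemma}
\begin{proof}
Let $(\mu_0,0),\dots,(\mu_T,T)$ be the ports on the path, so that $\mu_0=\mu_T=\lambda$.
Let $i_j$ be the slope of $\mu_j$ and let $i$ be the slope of $\lambda$.
By construction, for each $j\in[T]$ the lanes $\mu_{j-1}$ and $\mu_j$ have a common position $x_j$ at time $j$.

For $j\in[T-1]$, the lane $\mu_j$ is at $x_j$ at time $j$ and at $x_{j+1}$ at time $j+1$, so $x_{j+1}-x_j=(i_j,i_j^2)$.
Also $x_1=\pos_1(\lambda)$ and $x_T=\pos_T(\lambda)$.
Summing over $j$ gives
\[
\sum_{j=1}^{T-1}(i_j,i_j^2)\equiv(T-1)\cdot(i,i^2)\pmod L.
\]
All coordinates on both sides lie between $0$ and $(T-1)Q^2<L$, so the equality holds over the integers.
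Therefore
\[
\sum_{j=1}^{T-1}(i_j-i)^2=(T-1)i^2-2i\cdot(T-1)i+(T-1)i^2=0,
\]
and all the lanes $\mu_j$ have slope $i$.
Two lanes with the same slope and a common position at some time are equal.
Hence $\mu_0=\mu_1=\dots=\mu_T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
We build $H$ from a random wiring.
Since $q\ge2$, we have $4q\le q^3$ and $k\le q^k$.
Thus $Q\le q^{k+3}$, $T\le q^{4k+5}$ and $w=T^2Q^5\le q^{13k+25}\le q^{26k}$, where the last step uses $k\ge2$.
Clearly $w\ge q$.
The network contains a copy of $G$ and has at most $(T+1)w+TL^2|V(G)|\le w^2|V(G)|$ vertices.

Suppose that $\val(G)=k$.
We use a full solution in every copy $G_{j,x}$, together with all the direct arcs between ports.
This joins $(\lambda,j-1)$ to $(\lambda,j)$ for all $\lambda$ and $j$, and the concatenations are $w$ disjoint paths.

Suppose now that $\val(G)<k$ and that the wiring is hitting.
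Let $S$ be a set of lanes whose terminal pairs are connected by disjoint paths in $H$.
If $|S|\ge w/q$, then $S$ contains a tuple $R_{j,x}=(\lambda_1,\dots,\lambda_k)$.
By Lemma~\ref{lem:noreturn}, the path of $\lambda_r$ visits $(\lambda_r,j-1)$ and $(\lambda_r,j)$, and between these ports it runs inside $G_{j,x}$ from $s_r$ to $t_r$.
These $k$ subpaths are disjoint, which contradicts $\val(G)<k$.
So $|S|<w/q$, and soundness follows from Lemma~\ref{lem:hitting}.

Whether a wiring is hitting depends on $k$ and $q$ but not on $G$.
The deterministic version finds a hitting wiring by exhaustive search.
\end{proof}

\section{Inapproximability of \dcp}\label{sec:cycles}

The two stages together give the following reduction, which we prove in Section~\ref{sec:step2}.

\begin{lemma}\label{lem:cycles}
A randomized algorithm takes a network $G$ of width $k\ge2$ and an integer $q\ge2$, and outputs a digraph $D$ and an integer $K=K(k,q)$ with the following properties.
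\begin{enumerate}
\itemsep0em
\item $q\le\log K\le54kq\log q$.
\item $|V(G)|\le|V(D)|\le2K^2\cdot|V(G)|$.
\item \emph{(Completeness)} If $\val(G)=k$, then $\nu(D)\ge K$ for every outcome of the random choices.
\item \emph{(Soundness)} If $\val(G)<k$, then $\nu(D)\le32K/q$ with probability at least $\frac12$.
\end{enumerate}
The running time is polynomial in $K$ and $|V(G)|$.
A deterministic version, for which soundness always holds, runs in time $f(k,q)\cdot|V(G)|^{\Oh(1)}$ for a computable $f$.
\end{lemma}

\maincycles*
\begin{proof}
Given an instance $G$ of the problem in Fact~\ref{fact:slivkins}, compute the least $q\ge64$ with $\beta(q)\le1/(1728k)$, and apply the deterministic version of Lemma~\ref{lem:cycles}.
From $\log K\ge q$ we get $\log\log K\ge\log q$ and $\beta(K)\le\beta(q)$.
Hence
\[
\beta(K)\cdot\frac{\log K}{\log\log K}\le\beta(q)\cdot54kq\le\frac q{32}.
\]
Since also $2\le q/32$, we have $\alpha(K)\le q/32$.
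A YES-instance yields $\nu(D)\ge K$, and a NO-instance yields $\nu(D)\le32K/q\le K/\alpha(K)$.
The new parameter $K$ is a computable function of $k$.
\end{proof}

For polynomial time we take $q$ almost as large as the bound $K\le|V(G)|$ permits.

\polycycles*
\begin{proof}
It suffices to give a false-biased FPT algorithm for the problem in Fact~\ref{fact:slivkins}.
Let $n=|V(G)|$ and
\[
q=\Big\lfloor\frac{\log n}{54k\log\log n}\Big\rfloor.
\]
If $q<64$ or $\beta(n)>1/(13824k)$, then $n$ is bounded by a computable function of $k$, and we solve the instance by brute force.

Otherwise we apply the randomized version of Lemma~\ref{lem:cycles}.
As $\log q\le\log\log n$, we have $K\le n$.
So the construction takes polynomial time, and $N=|V(D)|$ satisfies $n\le N\le2n^3\le n^4$.
Moreover $q\ge\log n/(108k\log\log n)$, which gives
\[
\beta(N)\cdot\frac{\log N}{\log\log N}\le4\beta(n)\cdot\frac{\log n}{\log\log n}\le432k\,\beta(n)\,q\le\frac q{32}.
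\]
Thus $\alpha(N)\le q/32$.
We run the assumed algorithm on $(D,K)$ and accept if it reports the first case.
A YES-instance is always accepted, and a NO-instance is rejected with probability at least $\frac12$.
\end{proof}

\subsection{Closing paths into cycles}\label{sec:step2}

Let $H$ be a network whose lanes are indexed by $[w]$, where $w\ge2$.
Let $M\ge1$ and $K=Mw$.
Take two disjoint copies $X$ and $Y$ of the set $[M]\times[w]$, and a bijection $\sigma\colon X\to Y$.

The digraph $D(H,M,\sigma)$ consists of two layers, each formed by $M$ disjoint copies of $H$.
An element $x=(c,\lambda)$ of $X$ names lane $\lambda$ in copy $c$ of the first layer, and we write $x^-$ for its source and $x^+$ for its sink.
The vertices $y^-,y^+$ for $y\in Y$ are defined in the same way in the second layer.
For each $x\in X$ we add the two arcs
\[
x^+\to\sigma(x)^-\qquad\text{and}\qquad\sigma(x)^+\to x^-,
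\]
which together form the \emph{link} of $x$.

Given paths from $x^-$ to $x^+$ and from $\sigma(x)^-$ to $\sigma(x)^+$ inside the respective copies, the link of $x$ closes them into a cycle.
In particular, $\val(H)=w$ implies $\nu(D(H,M,\sigma))\ge K$.
The next lemma bounds $\nu$ from above when $H$ has few patterns, each with few fixed points.

\begin{lemma}\label{lem:closing}
Let $h\ge1$ and $\gamma>0$.
Let $\Phi$ be a family of at most $2^{hw}$ partial injections on $[w]$, each with at most $\gamma w$ fixed points.
With probability at least $1-2^{-K}$, a uniformly random bijection $\sigma$ has the following property: every network $H$ of width $w$ whose patterns all belong to $\Phi$ satisfies
\[
\nu(D(H,M,\sigma))\le2\gamma K+\frac{30hK}{\log K}.
\]
\end{lemma}

To prove it, we replace the copies of $H$ by their patterns.
A \emph{configuration} is a pair $(\varphi,\psi)$ of partial injections on $X$ and on $Y$ that map each block $\{c\}\times[w]$ into itself and act on it as a member of $\Phi$.
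Let $\Delta(\varphi,\psi,\sigma)$ be the digraph on the vertices $z^-,z^+$ for $z\in X\cup Y$ that has all the link arcs, and also the \emph{pattern arcs} $x^-\to\varphi(x)^+$ and $y^-\to\psi(y)^+$ wherever these are defined.

All in-degrees and out-degrees in this digraph are at most $1$, so its cycles are disjoint.
Each cycle alternates between pattern arcs and link arcs.
We call a cycle \emph{proper} if it has no pattern arc of the form $z^-\to z^+$, that is, if it uses no fixed point.

\begin{lemma}\label{lem:oneconf}
Fix a configuration $(\varphi,\psi)$ and an integer $m\ge1$.
For a uniformly random $\sigma$, the digraph $\Delta=\Delta(\varphi,\psi,\sigma)$ has $2m$ or more proper cycles with probability at most $16^K/m!$.
\end{lemma}
\begin{proof}
We will reveal $\sigma$ one value at a time and show that closing a cycle is unlikely at each step.
This fails for cycles that use both arcs of a link, so we first shorten those.

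\emph{Shortening the cycles.}
For $A\subseteq X\cup Y$, define $\Delta_A$ from $\Delta$ as follows.
Delete both arcs of the link of $x$ whenever $x\in A$ or $\sigma(x)\in A$, and add the arc $z^+\to z^-$ for each $z\in A$.
All in-degrees and out-degrees remain at most $1$.
Call a cycle of $\Delta_A$ \emph{clean} if it contains a link arc but does not contain both arcs of any link.
We claim that, for every $\sigma$, there is a set $A$ such that $\Delta_A$ has at least as many clean cycles as $\Delta$ has proper cycles.

Let $C$ be a proper cycle of $\Delta$.
If $C$ does not contain both arcs of any link, put $C'=C$.
Otherwise, for each $x$ whose link lies entirely on $C$, removing this link splits $C$ into a path from $x^-$ to $x^+$ and a path from $\sigma(x)^-$ to $\sigma(x)^+$.
Among all these paths, over all such $x$, choose a shortest one $P$, say from $z^-$ to $z^+$.
The path $P$ does not contain both arcs of a link, since the part of $P$ between them would be a shorter candidate.
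It is not a single arc, because $C$ is proper, so it contains a link arc.
We put $z$ into $A$ and let $C'$ be $P$ together with the arc $z^+\to z^-$.

The cycles $C'$ obtained in this way are disjoint.
Each arc deleted on account of some $z\in A$ leaves $z^+$ or enters $z^-$.
Both of these vertices lie on the cycle $C'$ that put $z$ into $A$, and that cycle leaves $z^+$ and enters $z^-$ along the new arc.
So no cycle $C'$ uses a deleted arc, and all of them are clean cycles of $\Delta_A$.
This proves the claim.

\emph{Revealing the bijection.}
Now fix $A$, independently of $\sigma$, and enumerate $X$ as $x_1,\dots,x_K$.
In step $i$ we reveal $\sigma(x_i)$.
Call step $i$ \emph{closing} if some clean cycle of $\Delta_A$ uses an arc of the link of $x_i$ and no arc of the link of any $x_j$ with $j>i$.
This event is determined by $\sigma(x_1),\dots,\sigma(x_i)$.

Condition on $\sigma(x_1),\dots,\sigma(x_{i-1})$.
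Let $\Delta'$ be the part of $\Delta_A$ known at this point.
It consists of the pattern arcs, the arcs $z^+\to z^-$ for $z\in A$, and the surviving links of $x_1,\dots,x_{i-1}$.
A clean cycle that makes step $i$ closing consists of one arc of the link of $x_i$ and a path in $\Delta'$.
There are two cases.
\begin{itemize}
\itemsep0em
\item The arc is $\sigma(x_i)^+\to x_i^-$. Then $\sigma(x_i)^+$ has no outgoing arc in $\Delta'$, so it is the last vertex of the unique maximal path of $\Delta'$ that starts at $x_i^-$.
\item The arc is $x_i^+\to\sigma(x_i)^-$. Then $\sigma(x_i)^-$ has no incoming arc in $\Delta'$, so it is the first vertex of the unique maximal path of $\Delta'$ that ends at $x_i^+$.
\end{itemize}
Hence at most two of the $K-i+1$ equally likely values of $\sigma(x_i)$ make step $i$ closing.
For a fixed set $I\subseteq[K]$ of size $m$, all steps in $I$ are therefore closing with probability at most
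\[
\prod_{i\in I}\frac2{K-i+1}\le\frac{2^m}{m!}.
\]

Each clean cycle makes the step of its last revealed link closing, and a link has arcs on at most two cycles.
So $2m$ clean cycles require at least $m$ closing steps, and in particular $m\le K$.
There are $4^K$ sets $A$ and at most $2^K$ sets $I$.
The probability of $2m$ proper cycles is thus at most $4^K\cdot2^K\cdot2^m/m!\le16^K/m!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closing}]
Let $m=\lceil(4h+10)K/\log K\rceil$.
Since $\log K\le2\sqrt K$, we have $m\ge7\sqrt K\ge e\sqrt K$, and so
\[
m!\ge(m/e)^m\ge K^{m/2}\ge2^{(2h+5)K}.
\]
There are at most $|\Phi|^{2M}\le2^{2hK}$ configurations.
By Lemma~\ref{lem:oneconf} and a union bound, except with probability $2^{2hK}\cdot16^K/m!\le2^{-K}$, the bijection $\sigma$ satisfies
\begin{equation}\label{eq:good}
\Delta(\varphi,\psi,\sigma)\text{ has fewer than $2m$ proper cycles, for every configuration }(\varphi,\psi).
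\end{equation}

Fix such a $\sigma$ and a network $H$ whose patterns belong to $\Phi$.
Consider a family of disjoint cycles in $D(H,M,\sigma)$.
The copies of $H$ are acyclic, and link arcs enter them only at sources and leave them only at sinks.
So every cycle uses link arcs, and the family meets each copy in disjoint paths from sources to sinks.
The patterns of these paths form a configuration $(\varphi,\psi)$.
Replacing each path by its pattern arc turns the family into equally many cycles of $\Delta(\varphi,\psi,\sigma)$.

The maps $\varphi$ and $\psi$ have at most $2\gamma K$ fixed points in total, so at most $2\gamma K$ of these cycles are not proper.
By~\eqref{eq:good}, the number of proper ones is at most
\[
2m-1\le\frac{(8h+20)K}{\log K}+1\le\frac{30hK}{\log K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
Apply Lemma~\ref{lem:paths} to obtain a network $H$ of width $w$.
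Put $h=\lceil\log(w+1)\rceil$, $M=2^{hq}$ and $K=Mw$, and let $D=D(H,M,\sigma)$ for a uniformly random $\sigma$.
We have $h\le\log w+1\le27k\log q$, and therefore
\[
q\le hq\le\log K\le2hq\le54kq\log q.
\]
Also $|V(D)|=2M|V(H)|$, which lies between $|V(G)|$ and $2Mw^2|V(G)|\le2K^2|V(G)|$.

If $\val(G)=k$, then $\val(H)=w$ and so $\nu(D)\ge K$.

For soundness, let $\Phi$ consist of all partial injections on $[w]$ with at most $w/q$ fixed points.
Then $|\Phi|\le(w+1)^w\le2^{hw}$.
If $\val(G)<k$, then with probability at least $\frac34$ we have $\val(H)\le w/q$, which means that all patterns of $H$ belong to $\Phi$.
With probability at least $1-2^{-K}\ge\frac34$, the bijection $\sigma$ has the property in Lemma~\ref{lem:closing} for $\gamma=1/q$.
Both events hold with probability at least $\frac12$, and then
\[
\nu(D)\le\frac{2K}q+\frac{30hK}{hq}=\frac{32K}q.
\]

Condition~\eqref{eq:good} is a finite statement whose size depends only on $k$ and $q$.
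The deterministic version finds a bijection satisfying it by exhaustive search, and uses the deterministic version of Lemma~\ref{lem:paths}.
\end{proof}

\section{The integrality gap of \dcp}\label{sec:gap}

In the proof of Lemma~\ref{lem:cycles} we only had the trivial bound $h=\Oh(\log w)$.
For a planar network $h$ is a constant, because disjoint paths cannot change their order.
We use a version of the triangular grid known from the integrality gap for disjoint paths~\cite{gvy}.

\maingap*
\begin{proof}
Let $w\ge2$.
For $i\in[w]$, draw the segment $\ell_i=\{(u,iu-i^2):0\le u\le2w\}$ in the plane, with left end $s_i$ and right end $t_i$.
For $i\ne j$, the segments $\ell_i$ and $\ell_j$ cross at the interior point $(i+j,ij)$, and no three segments share a point.
Let $H$ be the network whose vertices are the ends and the crossing points, and whose arcs are the pieces of the segments between consecutive vertices, directed from left to right.

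A path from a source to a sink is the graph of a continuous function on $[0,2w]$.
Disjoint paths have disjoint graphs, so they keep their vertical order.
The height $-i^2$ of $s_i$ decreases with $i$, while the height $2wi-i^2$ of $t_i$ increases with $i$.
Hence every pattern of $H$ is a decreasing partial injection.
Such a map has at most one fixed point, and it is determined by its domain and its image.
So Lemma~\ref{lem:closing} applies with $h=2$ and $\gamma=1/w$.
Taking $M=2^w$ and $K=Mw$, we obtain a digraph $D=D(H,M,\sigma)$ with
\[
\nu(D)\le\frac{2K}w+\frac{60K}{\log K}\le\frac{62K}w.
\]
It has $n=2M\big(2w+\binom w2\big)\le3w^22^w\le2^{3w}$ vertices, so $\nu(D)\le186K/\log n$.

On the other hand, for each $x\in X$, the segment of $x$, the segment of $\sigma(x)$ and the link of $x$ form a cycle.
Every vertex lies on at most two of these $K$ cycles.
Giving each of them weight $\frac12$ shows that $\nu^*(D)\ge K/2$.
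\end{proof}

\section{Final remarks and open problems}

Theorem~\ref{thm:cycles} decides whether \dcp has a constant-factor FPT approximation, but it does not determine the best possible ratio.
On the side of hardness, the factor $\log\log k$ has a single source: a NO-instance produced by Lemma~\ref{lem:paths} may have $2^{\Theta(w\log w)}$ patterns.
If a version of that lemma allowed only $2^{g(k)\cdot w}$ patterns, for a computable $g$, then Lemma~\ref{lem:closing} would exclude every factor $o(\log k)$.
On the side of algorithms, we ask whether a ratio polylogarithmic in $k$ can be achieved in FPT time.

For \mdp on acyclic digraphs, we do not know whether $k^{\eps}$-approximation is W[1]-hard for some fixed $\eps>0$, or whether a ratio $o(k)$ is possible.
Lemma~\ref{lem:paths} uses its input as a black box, so the gap problem of Theorem~\ref{thm:paths} is equivalent to the exact problem under FPT reductions.

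Finally, efficient deterministic constructions of hitting wirings and of bijections satisfying~\eqref{eq:good} would allow Theorem~\ref{thm:poly} to be based on FPT $\ne$ W[1] alone.

\end{document}
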